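# Tangencies near a Bykov cycle: a sharp threshold and a zero-dimensional exceptional set

Claude

*Autonomous unpublished manuscript*

**AMS Subject Classifications.** Primary: 34C37. Secondary: 37C29, 37D05, 37G25.

**Abstract.** We determine which Bykov cycles on a three-dimensional manifold can be approximated by cycles with nearby heteroclinic tangencies. In the $C^r$ topology, $2\le r\le\infty$, they are exactly those that satisfy one explicit inequality, which can hold for either chirality of the nodes. In the $C^1$ topology there is no restriction. The tangencies may be taken of any order, including infinite order, and infinitely many may coexist. We then consider smooth one-parameter families of cycles in which a certain ratio of eigenvalues varies. Above the threshold, tangencies occur for a dense set of parameters and, in the dissipative case, sinks accumulate on the cycle for a residual set. Nevertheless, outside a set of parameters of Hausdorff dimension zero, the dynamics close to the cycle is hyperbolic. The hypotheses are verified for a cubic vector field on the three-sphere.

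## 1. Introduction

Suppose that a three-dimensional flow has two saddle-foci $v$ and $w$, that the one-dimensional unstable manifold of $v$ runs into $w$, and that the surfaces $W^u(w)$ and $W^s(v)$ cross transversely. This configuration is a *Bykov cycle*. Typically it is surrounded by horseshoes and by further intersections of the two surfaces [1, 8]. This article asks when these intersections can be tangential, how degenerate they can be, and how often hyperbolicity fails near the cycle.

Bykov [3, 4] found an open class of cycles in which tangencies are dense. Labouriau and Rodrigues [9, Theorem 1] proved density in an open set of cycles whose nodes have *different chirality*, meaning that the flow rotates in opposite senses at the two ends of the one-dimensional connection. Bessa and Rodrigues [2] obtained a divergence-free version in the $C^1$ topology, again for different chirality. Both [9] and [10] present this hypothesis as necessary.

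We remove the hypothesis and identify the largest open set in which tangencies near the cycle are dense. Outside its closure the dynamics near the cycle is robustly hyperbolic. Inside it, a connection that follows the cycle $n$ times can be made tangent to order $n$. Raising the order by one at each step is an idea of Gonchenko, Turaev and Shilnikov [6] for homoclinic tangencies of diffeomorphisms; see Mints and Turaev [11] for higher dimensions.

Density does not say how large the set of non-hyperbolic cycles is. We show that, in one-parameter families, the cycles with non-hyperbolic dynamics in every neighbourhood form a set of Hausdorff dimension zero, even where this set is residual. The closest precedents concern other configurations. Ovsyannikov and Shilnikov [14] proved that systems with infinitely many sinks are dense in an open class of homoclinic loops of a saddle-focus, and we borrow their use of an eigenvalue ratio as the parameter. Homburg [7] studied the measure of the parameters with attractors near such loops. Excluding parameters by covering thin Cantor sets goes back to Palis and Takens [15]. Here there are infinitely many folds, and the Cantor sets are not known in advance to be hyperbolic.

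We also answer the question in [9] about mixed dynamics near a Bykov cycle.

**Structure of the article.** The results are stated in Section 2 and discussed in Section 3. Section 4 computes the return map, with its nonlinear terms and without non-resonance assumptions. Section 5 contains the proofs. An example is given in Section 6, and Section 7 compares the threshold with earlier conditions.

## 2. Description of the problem

### 2.1 Preliminaries

Vector fields are defined on a closed three-dimensional manifold, for instance $\mathbf S^3$, and *smooth* means $C^\infty$. A *connection* $[p\to q]$ is a trajectory in $W^u(p)\cap W^s(q)$.

When these manifolds are surfaces, the connection has *order* $n$ if their traces on a cross-section are, in suitable coordinates, graphs whose difference has a zero of multiplicity $n+1$. Order $0$ is transversality and order $1$ is a quadratic tangency. If the traces share an arc, we speak of a *two-dimensional connection*.

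*Sinks* and *sources* are hyperbolic attracting and repelling periodic trajectories. A hyperbolic set is *wild* if tangencies between its stable and unstable laminations persist under $C^2$-small perturbations.

### 2.2 Hypotheses

Let $\mathfrak B^r$ be the set of $C^r$ vector fields with a marked cycle $\Gamma=\{v,w\}\cup[v\to w]\cup[w\to v]$ such that:

**(P1)** The eigenvalues are $-C_v\pm i\alpha_v$ and $E_v$ at $v$, and $E_w\pm i\alpha_w$ and $-C_w$ at $w$, with all six constants positive.

**(P2)** The connection $[v\to w]$ is a common branch of the curves $W^u(v)$ and $W^s(w)$.

**(P3)** The surfaces $W^u(w)$ and $W^s(v)$ are transverse along $[w\to v]$.

Perturbations are taken inside $\mathfrak B^r$, the marked cycle being the continuation of $\Gamma$.

The planes $T_vW^s(v)$ and $T_wW^u(w)$ have complex structures in which the linear parts are multiplication by $-C_v+i\alpha_v$ and $E_w+i\alpha_w$. Consider the derivative of the transition between cross-sections at two points of $[v\to w]$. As the points tend to $v$ and $w$, the normal planes to the connection are identified with these two complex lines. The ratio of the singular values of the derivative then tends to a limit $a^2\ge1$. For $r\ge2$ the limit exists and is continuous on $\mathfrak B^r$ (Section 4).

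Put $\sigma=1$ if this derivative preserves orientation (*same chirality*), and $\sigma=-1$ otherwise (*different chirality*). Define

$$
\gamma=\frac{\alpha_wC_v}{\alpha_vE_w},\qquad
\delta=\frac{C_vC_w}{E_vE_w},\qquad
\Delta=2\ln a-\left|\operatorname{arsinh}\frac{C_v}{\alpha_v}+\sigma\operatorname{arsinh}\frac{E_w}{\alpha_w}\right|.
$$

### 2.3 Statement of the main results

**Definition.** A connection from $w$ to $v$ near $\Gamma$ is an *$n$-pulse connection* if it follows $[v\to w]$ exactly $n$ times. An open neighbourhood $U$ of $\Gamma$ is *hyperbolic* if:

- every connection from $w$ to $v$ contained in $U$ is transverse;
- every compact invariant subset of $U\setminus\{v,w\}$ is hyperbolic of saddle type.

**Theorem 1.** *Let $f\in\mathfrak B^r$, $1\le r\le\infty$, with nodes of either chirality.*

1. *If $r\ge2$ and $\Delta(f)<0$, some neighbourhood of $\Gamma$ is hyperbolic for all $g\in\mathfrak B^r$ sufficiently $C^2$-close to $f$.*
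2. *Suppose that $r\ge2$ and $\Delta(f)\ge0$, or that $r=1$. Let $U$ be any neighbourhood of $\Gamma$. Then $f$ is a $C^r$ limit of fields in $\mathfrak B^\infty$ of each of the following kinds:*

   *(a) fields with an $n$-pulse tangency of order $n$ in $U$, for any given $n\ge1$;*

   *(b) fields for which $W^u(w)$ and $W^s(v)$ have, in $U$, infinitely many tangencies of every order and infinitely many two-dimensional connections.*

A *smooth family* is a family $f_\mu\in\mathfrak B^\infty$, with $\mu$ in an interval, that is jointly smooth in the point and in $\mu$ and whose cycles $\Gamma_\mu$ vary continuously. Its *exceptional set* is
$$\mathcal E=\{\mu:\ \Gamma_\mu\text{ has no hyperbolic neighbourhood}\}.$$

**Theorem 2.** *For every smooth family, $\gamma(\mathcal E)$ has Hausdorff dimension zero. If $\gamma'(\mu)$ never vanishes, then $\mathcal E$ has Hausdorff dimension zero.*

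**Theorem 3.** *Consider a smooth family with $\Delta>0$ and $\gamma'\neq0$ throughout, and let $\rho>0$.*

1. *For a dense set of $\mu$ there is a quadratic $1$-pulse tangency within distance $\rho$ of $\Gamma_\mu$.*
2. *Suppose $\delta\ne1$ throughout. For an open dense set of $\mu$ there is a wild hyperbolic set within distance $\rho$ of $\Gamma_\mu$. For a residual set of $\mu$, every neighbourhood of $\Gamma_\mu$ contains infinitely many sinks if $\delta>1$, and infinitely many sources if $\delta<1$.*
3. *There are such families with $\delta\equiv1$ in which, for a residual set of $\mu$, every neighbourhood of $\Gamma_\mu$ contains infinitely many sinks and infinitely many sources.*

## 3. Dynamical consequences

### 3.1 Chirality

For $r\ge2$, Theorem 1 says that a field can be approximated by fields with tangencies arbitrarily near the cycle if and only if $\Delta\ge0$. Chirality only moves the threshold.

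**Corollary 4.** *Tangencies near the cycle are dense in a non-empty open set of cycles whose nodes have the same chirality.*

**Proof:** Join two linear saddle-foci by two flow boxes. The eigenvalues, the chirality and $a$ may be chosen freely, and $\Delta>0$ when $a$ is large. ∎

For instance, if $\sigma=1$, $C_v=\alpha_v$ and $E_w=\alpha_w$, the threshold is $a=1+\sqrt2$.

### 3.2 Tangency and hyperbolicity

Theorems 2 and 3 give the following at once.

**Corollary 5.** *In a smooth family with $\Delta>0$, $\gamma'\ne0$ and $\delta\ne1$, the set $\mathcal E$ is residual and has Hausdorff dimension zero.*

The size of the hyperbolic neighbourhood has to depend on $\mu$, by Theorem 3(2).

Newhouse phenomena are stated in [9, §3.2] for different chirality, with $C_v>E_v$ and $C_w>E_w$. They require a homoclinic tangency of a periodic trajectory, which we construct in Section 5.4.

### 3.3 Mixed dynamics

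It is asked in [9] whether nodes with divergences of different signs can produce mixed dynamics without reversibility. Arbitrarily close to the cycle, the deciding quantity is $\delta$.

**Corollary 6.** *If every neighbourhood of a smooth Bykov cycle contains both sinks and sources, then $\delta=1$. There are cycles with this property, with divergences of opposite signs at the nodes.*

**Proof:** By Proposition 8(iii) below, the return map contracts area near the cycle if $\delta>1$, and expands area if $\delta<1$. The cycles constructed for Theorem 3(3) have $\delta=1$ and $C_w\neq2E_w$. Their divergences $E_v-2C_v$ and $2E_w-C_w$ therefore have opposite signs. ∎

## 4. Local dynamics near each saddle-focus

We work with a single smooth field, or with a smooth family over a short compact interval on which $a>1$.

A smooth function of one large variable $T$ and of some bounded variables, including $\mu$, is *negligible* if there is $\beta>0$ such that the function and each of its partial derivatives are $O(e^{-\beta T})$. Any such function is denoted by $\mathcal N$.

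### 4.1 Local maps

The following normal form is that of Ovsyannikov and Shilnikov [14]. Put $\Lambda=-C_v+i\alpha_v$.

**Lemma 7.** *After a smooth change of time, there are smooth coordinates $(z,u)\in\mathbf C\times\mathbf R$ near $v$, depending smoothly on $\mu$, in which*
$$\dot z=\Lambda z+P(z,u),\qquad \dot u=E_vu,\qquad P=O(|u||z|^2).$$
*The trajectory of $(z_0,e^{-E_vT})$, $|z_0|\le1$, meets $\{u=1\}$ at $z=e^{\Lambda T}(z_0+\mathcal N)$.*

**Proof:** Straighten the local invariant manifolds and rescale time so that $\dot u=E_vu$. Then $P(0,u)=0$ and $DP(0,0)=0$.

On $u=0$, the variable $\tilde z=e^{-\Lambda t}z$ satisfies $\dot{\tilde z}=e^{-\Lambda t}P(e^{\Lambda t}\tilde z,0)$. The right-hand side is negligible in $t$. Hence $z(0)\mapsto\tilde z(+\infty)$ is a smooth local diffeomorphism, and it linearises the flow on $u=0$. Taking it as the new coordinate gives $P(z,0)=0$.

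Let $F_u(t)$ be the fundamental matrix of $\dot z=(\Lambda+P_z(0,ue^{E_vt}))z$, with $F_u(0)=I$. In the same way, $M(u)=\lim_{t\to-\infty}e^{-\Lambda t}F_u(t)$ is smooth, and $M(0)=I$. Replacing $z$ by $M(u)z$ gives $P_z(0,u)=0$, so $P=O(|u||z|^2)$. We rescale so that the chart covers $|z|,|u|\le2$, with $P$ small there.

Along the given trajectory,
$$\dot{\tilde z}=e^{-\Lambda t}P\big(e^{\Lambda t}\tilde z,e^{E_v(t-T)}\big)=O\big(e^{-C_vt+E_v(t-T)}\big)=O\big(e^{-\min(C_v,E_v)T}\big)$$
for $0\le t\le T$. After the substitution $t=sT$, $s\in[0,1]$, differentiation in $\tilde z$, $T$ and $\mu$ only introduces powers of $T$. Thus $\tilde z(T)=z_0+\mathcal N$. ∎

Reversing time gives coordinates $(\zeta,u')$ near $w$. We let $[v\to w]$ run along the positive $u$-axis and $u'$-axis. We choose $\zeta$ so that the transition from $\{u=1\}$ to $\{u'=1\}$ preserves orientation; the linear part at $w$ is then $\dot\zeta=(E_w+i\sigma\alpha_w)\zeta$. After rotating $z$ and $\zeta$ and rescaling $\zeta$, the transition is

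$$\zeta=a\operatorname{Re}z+ia^{-1}\operatorname{Im}z+O(|z|^2).\tag{1}$$

The linearised flow along each axis is conformal, so this $a$ is the limit defined in Section 2.2.

### 4.2 The first return map

**Proposition 8.** *There is a cross-section $\Sigma=\{|x|,|y|\le\varepsilon\}$ to $[w\to v]$ on which $W^s_{loc}(v)=\{y=0\}$ and $W^u_{loc}(w)=\{x=0\}$, with the following property. Points with small $y>0$ have coordinates $(x,\varphi)$, with $\varphi$ large, in which the return $(\bar x,\bar y)=R(x,y)$ along $\Gamma$ is*

$$y=Y(x,\varphi),\qquad \bar x=X(x,\varphi),\qquad \bar y=H(\varphi)+\kappa x+Z(x,\varphi)-2\pi m.\tag{2}$$

*The point returns when some integer $m$ gives $|\bar y|\le\varepsilon$, and then $\bar x>0$. Here $\kappa=\pm\gamma$, and:*

*(i) $X,Y,Z$ are negligible, and $Y=e^{-E_v\varphi/\alpha_v}(b(x)+\mathcal N)$ with $b>0$.*

*(ii) $H(\varphi)$ is the sum of $\pm(1+\sigma\gamma)\varphi$ and a $\pi$-periodic function. Moreover $H'=Q/C$, where $C$ is positive and $\pi$-periodic and $Q=q_0+q_1\cos2\varphi$. If $\Delta<0$ then $Q$ has no zeros, and if $\Delta>0$ it has simple zeros.*

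*(iii) As $(x,y,\bar y)\to0$, we have $\det DR=y^{\delta-1}(J(\varphi)+o(1))$, where $J=J_0\,C^{C_w/(2E_w)-1}$ with a constant $J_0\neq0$. The function $C$ is not constant if $a>1$.*

*(iv) If $f$ is only in $\mathfrak B^2$, then (2) and (ii) hold in $C^1$ coordinates for all $g\in\mathfrak B^2$ near $f$. The functions $X,Y,Z$ and their first derivatives tend to zero as $g\to f$ and $\varphi\to\infty$.*

**Proof:** Put $\omega_v=\alpha_v/C_v$ and $\omega_w=\alpha_w/E_w$, so that $\gamma=\omega_w/\omega_v$. The flow carries $(x,y)\in\Sigma$ forwards to a point $(z_0,u_0)$ in the chart at $v$, and backwards to a point $(\zeta_0,u_0')$ in the chart at $w$. Orient the axes so that $u_0$ has the sign of $y$ and $u_0'$ has the sign of $x$.

The functions $\arg z+\omega_v\ln|z|$ and $\arg\zeta-\sigma\omega_w\ln|\zeta|$ are local first integrals on $W^s(v)$ and $W^u(w)$. They are therefore coordinates on the axes of $\Sigma$. We reparametrise so that they equal $\xi(x)=\xi_0\pm x$ and $\Theta(y)=\Theta_0\pm y$.

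Define $T$ by $u_0(x,y)=e^{-E_vT}$, and put $\varphi=\alpha_vT+\arg z_0(x,0)$. This gives the formula for $Y$. By Lemma 7, the trajectory meets $\{u=1\}$ at a point with
$$\ln z=\frac{\xi(x)-\varphi}{\omega_v}+i\varphi+\mathcal N.$$
Write $a\cos\varphi+ia^{-1}\sin\varphi=\sqrt{C(\varphi)}\,e^{i\Phi(\varphi)}$, with $\Phi$ continuous. Then $\Phi(\varphi)-\varphi$ is $\pi$-periodic, $\Phi'=1/C$, and (1) gives

$$\ln\zeta=\frac{\xi(x)-\varphi}{\omega_v}+\frac12\ln C(\varphi)+i\Phi(\varphi)+\mathcal N.\tag{3}$$

Now define $S$ by $u_0'(\bar x,\bar y)=e^{-C_wS}$. By Lemma 7 at $w$, the backward trajectory of $(\bar x,\bar y)$ meets $\{u'=1\}$ at a point with

$$\ln|\zeta|=-E_wS+\ln|\zeta_0(0,\bar y)|+\mathcal N,\qquad
\arg\zeta-\sigma\omega_w\ln|\zeta|\equiv\Theta(\bar y)+\mathcal N\pmod{2\pi}.\tag{4}$$

This is a negligible perturbation of an invertible triangular system in $(S,\bar y)$. Solving it and substituting (3) gives $E_wS=\varphi/\omega_v+O(1)$ and (2), with
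$$\pm H(\varphi)=\Phi(\varphi)-\frac{\sigma\omega_w}{2}\ln C(\varphi)+\sigma\gamma\varphi+\text{const}.$$
For small $\varepsilon$, this defines $X$ and $Z$ wherever $H+\kappa x$ is within $3\varepsilon$ of $2\pi\mathbf Z$. We multiply them by a periodic cut-off function of $H+\kappa x$, equal to $1$ within $2\varepsilon$ of $2\pi\mathbf Z$. They become negligible functions defined for all large $\varphi$, which proves (i).

For (ii), put $d=2\ln a$, $\sinh\rho_v=1/\omega_v$ and $\sinh\rho_w=1/\omega_w$. Then $C=\cosh d+\sinh d\cos2\varphi$, and
$$
\begin{aligned}
\pm\frac{CH'}{\omega_w}&=\frac{\sigma}{\omega_w}+\sinh d\,\sin2\varphi+\frac{C}{\omega_v}\\
&=\sigma\sinh\rho_w+\sinh\rho_v\cosh d+\cosh\rho_v\sinh d\,\cos(2\varphi-\varphi_*)
\end{aligned}
$$
for a constant $\varphi_*$. We shift the origin of $\varphi$ by $\varphi_*/2$ and keep the names of all functions. The extreme values of the last expression are $\sinh(\sigma\rho_w)+\sinh(\rho_v\pm d)$. They have opposite signs if $d>|\rho_v+\sigma\rho_w|$. They are non-zero and of equal sign if $d<|\rho_v+\sigma\rho_w|$. This proves (ii).

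For (iii), the formula for $\ln z$ shows that the Jacobian of $(x,y)\mapsto z$ is asymptotic to a non-zero multiple of $|z|^2/y$. By (4), that of $(\bar x,\bar y)\mapsto\zeta$ is asymptotic to a non-zero multiple of $|\zeta|^2/\bar x$. Up to constant factors,
$$|z|\sim y^{C_v/E_v},\qquad |\zeta|\sim\sqrt C\,|z|,\qquad \bar x\sim|\zeta|^{C_w/E_w}.$$
Hence $\det DR\sim\bar x/(yC)$ up to a constant factor, which is (iii).

For (iv) we use Newhouse's form [13] of Hartman's theorem. Consider a saddle fixed point of a $C^{1,\alpha}$ diffeomorphism whose stable eigenvalues have a common modulus, as do its unstable eigenvalues. The theorem provides a $C^1$ linearisation that depends continuously, in $C^1$, on the diffeomorphism.

Apply it to the time-one map of the flow $\phi_t$ at a node with linear part $A$, and normalise the linearisation $h$ to be tangent to the identity. Then $\int_0^1e^{-tA}h\circ\phi_t\,dt$ linearises the flow. In these charts the local maps are exact, and the maps along the two connections are $C^1$ and continuous in $g$. In particular $a$ is continuous.

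Repeat the computation above. The only errors come from replacing $z_0(x,y)$ by $z_0(x,0)$, $\zeta_0(\bar x,\bar y)$ by $\zeta_0(0,\bar y)$, and the transition by its derivative, the last in logarithmic coordinates. By continuity of first derivatives, these errors tend to zero in $C^1$. So do $Y$ and $X$, since $u_0(x,0)\equiv0$ and $u_0'(0,y)\equiv0$. ∎

### 4.3 Geometry near the cycle

A *passage* is a pair $p\to R(p)$. Its *level* is the integer part of $2\varphi/\pi$. Note that $Q$ is monotonic on the interval of values of $\varphi$ with a given level.

A *chain* is a sequence of consecutive passages $(x_i,y_i)\to(x_{i+1},y_{i+1})$ that starts on $x=0$ or is infinite to the left, and ends on $y=0$ or is infinite to the right. It is an *$N$-chain* if all its levels are at least $N$.

For each $N$ there is a neighbourhood $U_N$ of $\Gamma$, which also serves for nearby fields, such that every trajectory contained in $U_N\setminus\Gamma$ meets $\Sigma$ in an $N$-chain. Conversely, the trajectories of $N$-chains lie in any given neighbourhood of $\Gamma$ once $N$ is large.

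From now on, $K$ denotes positive constants that do not depend on the levels or on $N$.

**Lemma 9.** *There is $c>0$, locally uniform in the field, with the following property. If $\|D(X,Y,Z)\|<c|H'|$ at every passage of every $N$-chain, then $U_N$ is hyperbolic.*

**Proof:** Since $H'$ is bounded, differentiating (2) gives $|d\varphi|\le K(|dx|+|d\bar y|)/|H'|$. Hence, for small $c$,
$$|dy|+|d\bar x|\le\tfrac14\big(|dx|+|d\bar y|\big).$$
If $|dx|\le|dy|$, it follows that $|d\bar y|\ge3|dy|+4|d\bar x|$. Thus $DR$ preserves and expands the vertical cone. Symmetrically, $DR^{-1}$ preserves and expands the horizontal cone.

A compact invariant subset of $U_N\setminus\{v,w\}$ is the suspension of a compact invariant set of $R$, so it is hyperbolic by the cone criterion. Along a connection, the tangent to $W^u(w)\cap\Sigma$ starts vertical and stays in the vertical cone. It is therefore transverse to $y=0$. ∎

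## 5. Heteroclinic tangencies and hyperbolicity

### 5.1 Perturbations that preserve the cycle

We use four kinds of perturbation.

**(M1) Smoothing.** Take smooth fields $e_1,e_2$, supported near a point of $[v\to w]$, that move $W^u(v)$ in independent transverse directions. If $g$ is smooth and $C^r$-close to $f$, the implicit function theorem gives small $s_1,s_2$ with $g+s_1e_1+s_2e_2\in\mathfrak B^\infty$.

**(M2) Increasing $a$.** In the chart of Lemma 7, normalised by (1), put $t=E_v^{-1}\ln u$. Add to $\dot z$ the term
$$s\,\chi(t)\,\chi_0(|z|/\eta)\,e^{2i\alpha_vt}\,\bar z .$$
Here $0\le\chi\le1$ has compact support in $t<0$, and $\chi_0$ is a bump function equal to $1$ near $0$. For small $\eta$ the cycle is unchanged. The linearised equation for $\tilde z=e^{-\Lambda t}z$ along $[v\to w]$ becomes $\dot{\tilde z}=s\chi\bar{\tilde z}$, so $a$ is multiplied by $\exp(s\int\chi)$.

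For fixed $\chi$ and $\eta$, the perturbation tends to zero in $C^\infty$ with $s$. For arbitrary $\chi$, its $C^1$ norm is at most $K|s|$ once $\eta$ is small enough, with $K$ independent of $\chi$. Thus a $C^1$-small perturbation can make $a$ arbitrarily large.

**(M3) Changing $\gamma$.** Add $isz$ to $\dot z$, cut off away from $v$. This keeps $[v\to w]$ and replaces $\alpha_v$ by $\alpha_v+s$.

**(M4) Changing the return map.** Let $\tau$ be a compactly supported diffeomorphism of the interior of $\Sigma$, close to the identity. Insert the isotopy $\mathrm{id}+\chi_1(t)(\tau-\mathrm{id})$, where $\chi_1$ is a smooth step from $0$ to $1$, in a flow box ending at $\Sigma$. This replaces $R$ by $\tau\circ R$. The change in the field is $C^k$-small when $\tau-\mathrm{id}$ is, and it is supported over the support of $\tau$.

### 5.2 Tangencies of every order

In the next two lemmas $f$ is smooth, $\Delta>0$ and $\gamma\notin\mathbf Q$. The first strengthens the dense reversals property of [9] to a statement about jets.

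**Lemma 10.** *Let $|x_0|<\varepsilon$. The set $R^{-1}\{y=0\}\subset W^s(v)$ contains a sequence of arcs*
$$x=x_k\pm s^2,\qquad y=\eta_k\psi_k(s),\qquad |s|\le s_0,$$
*with $x_k\to x_0$, $\eta_k\to0$, $\psi_k\to\psi$ in $C^\infty$ and $\psi'(0)\ne0$. For any $n\ge1$ and $A\ne0$, these arcs contain points at which*
$$\Big(x,y,\frac{dy}{dx},\dots,\frac{d^ny}{dx^n}\Big)\longrightarrow(x_0,0,\dots,0,A).$$

**Proof:** Let $\varphi_1$ be a simple zero of $Q$. Since $\gamma$ is irrational, $H(\varphi_1+k\pi)\to-\kappa x_0\pmod{2\pi}$ along a sequence $k\to\infty$.

Put $\varphi=\varphi_1+k\pi+t$. For small $|t|$, the equation $\bar y=0$ can be solved for $x$, because $\kappa\ne0$. The solutions converge in $C^\infty$ to
$$x_0-\kappa^{-1}\big(H(\varphi_1+t)-H(\varphi_1)\big).$$
This function has a non-degenerate critical point at $t=0$. The Morse lemma gives coordinates $s$, converging in $C^\infty$, in which $x=x_k\pm s^2$. The assertions on $y$ follow from Proposition 8(i), with $\eta_k=e^{-k\pi E_v/\alpha_v}$.

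For $j\ge1$, uniformly in $k$,
$$\frac{d^jy}{dx^j}=\eta_k\Big(\pm\frac1{2s}\frac d{ds}\Big)^j\psi_k=\eta_k\,s^{1-2j}\big(c_j\psi_k'(0)+O(s)\big),\qquad c_j\neq0.$$
Define the real number $s_k$ by $s_k^{2n-1}=\eta_kc_n\psi'(0)/A$. Then $s_k\to0$. At $s_k$ the $n$-th derivative tends to $A$, and the $j$-th derivative is $O(s_k^{2(n-j)})$ for $1\le j<n$. ∎

**Lemma 11.** *Suppose that $U$ contains an $l$-pulse connection of order $n-1$, with $l,n\ge1$, whose last point on $\Sigma$ is $(x_0,0)$, $x_0<\varepsilon$. Then an arbitrarily $C^\infty$-small perturbation (M4), supported arbitrarily near $(x_0,0)$, creates an $(l+1)$-pulse connection of order $n$ in $U$. Its last point is arbitrarily close to the origin.*

**Proof:** The corresponding arc of $W^u(w)$ through $(x_0,0)$ is a graph over $x$, with $n$-jet $(x_0,0,\dots,0,A)$ and $A\neq0$. If $n=1$ and the arc is vertical, we first tilt it slightly by (M4).

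Choose $\tau$ with small fixed support, given near $(x_0,0)$ by
$$\tau(x,y)=\big(x+e,\ y+p(x-x_0)\big),$$
where $p$ is a polynomial of degree at most $n+1$. Choose $e$ and the coefficients of $p$ up to degree $n$ so that $\tau$ sends the given jet to the $k$-th jet of Lemma 10. Choose the last coefficient, arbitrarily small, so that the derivatives of order $n+1$ differ. Then $\tau\to\mathrm{id}$ in $C^\infty$ as $k\to\infty$.

Since $x_0>0$, the support can be taken to miss $\{x=0\}$. It also misses the earlier points of the connection, where $y>0$, and the image under $R$ of the $k$-th arc, which tends to the origin. Hence the two tangent arcs belong to $W^u(w)$ and $W^s(v)$ for the new field. As $k\to\infty$, the new connection approaches the union of the old one and $\Gamma$, so it lies in $U$. ∎

This perturbation leaves $\Delta$ and $\gamma$ unchanged, and also formula (2) for large $\varphi$. The lemma can therefore be applied repeatedly.

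**Proof of Theorem 1:** Suppose $\Delta(f)<0$. By Proposition 8(ii) and (iv), $|H'|$ is bounded below uniformly for $g$ near $f$, and Lemma 9 applies with a single large $N$. This proves assertion 1.

For assertion 2, (M1)–(M3) allow us to assume that $f$ is smooth, $\Delta>0$ and $\gamma\notin\mathbf Q$. When $r=1$, we use the last observation in (M2).

*(a)* Apply Lemma 10 with $x_0=0$, and use (M4) with $\tau(x,y)=(x+x_k,y)$ near the origin. The local unstable manifold of $w$ becomes $\{x=x_k\}$. The $k$-th arc remains in $W^s(v)$, since $\tau$ preserves $y=0$. For large $k$ this gives a quadratic $1$-pulse tangency in $U$; this first step is the argument of [9].

In the coordinates $(x-x_k,y)$ the new return map again has the form (2). Applying Lemma 11 a further $n-1$ times proves (a).

*(b)* Since $1+\sigma\gamma\neq0$, equation (2) with $x=\bar y=0$ has solutions with arbitrarily large $\varphi$. These are $1$-pulse connections arbitrarily near $\Gamma$. Make one of them transverse by a small perturbation at its last point, and apply Lemma 11 $n$ times. Given any disc $D\subset\Sigma$ around the origin, we obtain in this way a tangency of order $n$ that meets $\Sigma$ only in $D$. The perturbations are arbitrarily small and supported over $D\setminus\{0\}$.

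At the last point of this tangency, $W^u(w)$ is a graph $y=h(x)$ with $h=O(|x-x_0|^{n+1})$. Subtracting $\chi_0((x-x_0)/\eta)\,h(x)$ from $y$, with a fixed cut-off in $y$, produces a two-dimensional connection. This perturbation has $C^n$ norm $O(\eta)$. As $n$ is arbitrary, a two-dimensional connection can be created by a $C^\infty$-small perturbation.

Now perform these constructions in sequence, so that each finite order and the two-dimensional case occur infinitely often. At each step take $D$ small enough to miss all earlier supports and all connections already constructed. Take the sizes of the perturbations summable, with small sum, in a complete metric for the $C^\infty$ topology. The limit field agrees with $f$ to infinite order along $\Gamma$, so it lies in $\mathfrak B^\infty$. It retains all the connections constructed. ∎

If $f$ is smooth with $\Delta>0$ and $\gamma\notin\mathbf Q$, only (M4) is used, and the eigenvalues do not change.

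### 5.3 The exceptional set

Consider a smooth family over a short compact interval on which $a>1$ and $\gamma'\ne0$. Fix $\lambda\in(0,1)$ such that, at every large level $j$, the functions $X,Y,Z$ and their first derivatives in $(x,\varphi,\mu)$ are bounded by $\lambda^{4j}$.

A passage of level $j$ is *critical* if $|Q(\varphi)|<\lambda^j$, and *regular* otherwise. Regular passages of large level satisfy the condition of Lemma 9.

The *symbol* of a passage is $(j,m,\operatorname{sign}Q)$, with $m$ as in (2). Since $|m|\le Kj$, there are at most $j^2$ symbols of level $j$ when $j$ is large.

When we compare objects at two parameters $\mu$ and $\mu'$, a hat denotes the absolute difference. For instance, $\hat\mu=|\mu-\mu'|$.

**Lemma 12.** *Let $(x_0,y_0)\to(x_1,y_1)$ and $(x_0',y_0')\to(x_1',y_1')$ be passages at $\mu$ and $\mu'$ with the same symbol, of large level $j$. If both are regular, then*

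$$\hat y_0+\hat x_1\le\lambda^{2j}(\hat x_0+\hat y_1+\hat\mu).\tag{5}$$

*If both are critical, then*

$$j\hat\mu\le K(\hat x_0+\hat y_1+\hat\mu+\lambda^j).\tag{6}$$

**Proof:** Put $H_1=H(\varphi,\mu)-H(\varphi',\mu)$ and $H_2=H(\varphi',\mu)-H(\varphi',\mu')$. We have $\partial_\mu H=\pm\gamma'\varphi+O(1)$, and the two passages have the same $m$. Therefore

$$K^{-1}j\hat\mu\le|H_2|\le Kj\hat\mu,\qquad
|H_1+H_2|\le\hat y_1+K(\hat x_0+\hat\mu)+\lambda^{4j}\hat\varphi.\tag{7}$$

Also $|Q(\varphi',\mu)-Q(\varphi',\mu')|\le K_0\hat\mu$ for a constant $K_0$, and $Q(\cdot,\mu)$ is monotonic between $\varphi$ and $\varphi'$.

Suppose both passages are regular. If $K_0\hat\mu\le\lambda^j/2$, then $Q(\cdot,\mu)$ has constant sign and modulus at least $\lambda^j/2$ between $\varphi$ and $\varphi'$. Hence $\hat\varphi\le K\lambda^{-j}|H_1|$. Otherwise $\hat\varphi\le\pi/2\le K\lambda^{-j}\hat\mu$. In either case (7) yields
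$$\hat\varphi\le Kj\lambda^{-j}(\hat x_0+\hat y_1+\hat\mu).$$
Since $\hat y_0+\hat x_1\le2\lambda^{4j}(\hat x_0+\hat\varphi+\hat\mu)$, we obtain (5) for large $j$.

Suppose both are critical. Then $|Q(\cdot,\mu)|\le\lambda^j+K_0\hat\mu$ between $\varphi$ and $\varphi'$. Hence $|H_1|\le K(\lambda^j+\hat\mu)$, and (7) gives (6). ∎

**Proof of Theorem 2:** We first treat an interval as above. Fix a large $N$ and let $\mu\in\mathcal E$. By Lemma 9, some $N$-chain contains a critical passage. In this chain choose a critical passage of *least* level $k$, and number the points so that it is $(x_0,y_0)\to(x_1,y_1)$. Every passage of the chain with level below $k$ is then regular.

*Coding.* Starting at $(x_1,y_1)$, read the symbols of the following passages for as long as the chain continues and the sum of their levels stays below $k$. This gives a possibly empty *forward word*, consisting of $n$ regular passages with total level $L<k$. Either the chain ends at $(x_{n+1},y_{n+1})$, or the next passage has level at least $k-L$. In both cases

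$$|y_{n+1}|\le\lambda^{k-L}.\tag{8}$$

Define the *backward word* in the same way, reading to the left from $(x_0,y_0)$. It satisfies the analogue of (8) for $x$. The *code* of $\mu$ consists of the two words and the symbol of the chosen critical passage.

*Parameters with the same code.* Let $\mu$ and $\mu'$ have the same code. We claim that

$$\hat y_1\le\hat\mu+2\lambda^k,\qquad \hat x_0\le\hat\mu+2\lambda^k.\tag{9}$$

Since $\hat x_1\le2\lambda^{4k}$, the first inequality holds if $\hat y_1\le\hat x_1+\hat\mu$. Suppose instead that $\hat y_1>\hat x_1+\hat\mu$.

If $\hat y_i>\hat x_i+\hat\mu$ at the start of a passage of level $j$ in the forward word, then (5) gives $\hat y_i+\hat x_{i+1}\le\lambda^{2j}(\hat y_i+\hat y_{i+1})$. Since $j$ is large,
$$\hat y_{i+1}\ge\lambda^{-j}\hat y_i+\hat x_{i+1}>\hat x_{i+1}+\hat\mu .$$
By induction and (8), $\hat y_1\le\lambda^L\hat y_{n+1}\le2\lambda^k$. The second inequality in (9) follows in the same way, because (5) is symmetric under reversing time and exchanging $x$ with $y$.

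Substituting (9) into (6) gives $k\hat\mu\le K(\hat\mu+\lambda^k)$. For large $N$ we conclude that $\hat\mu\le\lambda^k$.

*Counting codes.* Given $s>0$, choose $\theta>0$ with $e^{2\theta}\lambda^s<1$. Take $N$ so large that $\sum_{j\ge N}j^2e^{-\theta j}\le\frac12$. The sum of $e^{-\theta L}$ over all words, where $L$ is the total level, is then at most $\sum_{n\ge0}2^{-n}=2$. So there are at most $2e^{\theta k}$ words with $L<k$, and at most $4k^2e^{2\theta k}$ codes with a given $k$.

Grouping parameters by their codes covers $\mathcal E$ by sets of diameter at most $\lambda^N$. The sum of the $s$-th powers of their diameters is at most
$$\sum_{k\ge N}4k^2\big(e^{2\theta}\lambda^s\big)^k,$$
which tends to zero as $N\to\infty$. Since $s$ is arbitrary, $\mathcal E$ has dimension zero in our interval.

*The general case.* If $a=1$ and $\gamma\neq1$, then $\Delta<0$, and $\mu\notin\mathcal E$ by Theorem 1. The parameters with $\gamma=1$ and $\gamma'\ne0$ are countable. The set $\{a>1,\ \gamma'\neq0\}$ is a countable union of intervals of the kind just treated. Hence $\mathcal E\cap\{\gamma'\ne0\}$ has dimension zero, and so does its image under the locally Lipschitz map $\gamma$. Finally, the critical values of the $C^\infty$ function $\gamma$ have dimension zero, by the Sard–Federer theorem. ∎

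### 5.4 Homoclinic tangencies

**Lemma 13.** *Let $\Delta>0$ and $\gamma'\neq0$ on a short parameter interval. Let $x=h^u(y,\mu)$ and $y=h^s(x,\mu)$ be smooth families of graphs in the interior of $\Sigma$, defined near $y=0$ and $x=0$ respectively. For every large $k$, the interval contains a parameter at which the image of the first graph under $R$ has a quadratic tangency with the second. The tangency unfolds generically and occurs at a passage with $\varphi=k\pi+O(1)$.*

**Proof:** Parametrise the part of the first graph with small $y>0$ by $\varphi$. By (2),
$$\bar y-h^s(\bar x,\mu)\equiv H(\varphi,\mu)+\kappa h^u(0,\mu)-h^s(0,\mu)+\mathcal N\pmod{2\pi}.$$
Let $\varphi_1(\mu)$ be a simple zero of $Q$. The right-hand side has a non-degenerate critical point near $\varphi_1(\mu)+k\pi$. The derivative of the critical value with respect to $\mu$ is $\pm k\pi\gamma'+O(1)$. For large $k$, this value crosses $2\pi\mathbf Z$ with non-zero speed. ∎

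We use the following classical theorem [5, 12, 17]; see also [16, Chapters 3 and 6]. Suppose that a smooth family of surface diffeomorphisms generically unfolds, at $\mu_1$, a quadratic homoclinic tangency of a saddle with Jacobian of modulus less than one. Then, arbitrarily near $\mu_1$, there are parameter intervals with a sink and parameter intervals with a wild hyperbolic set. These sets lie in any prescribed neighbourhood of the closure of the orbit of tangency.

**Proof of Theorem 3:** Assertion 1 is Lemma 13 applied to the two axes.

For assertion 2, take $\mu_0$ with $\gamma(\mu_0)\notin\mathbf Q$; such parameters are dense. Choose $\varphi_2$ with $H'(\varphi_2)\neq0$, and a sequence $l\to\infty$ with $H(\varphi_2+l\pi)\to0\pmod{2\pi}$.

For $(x,\bar y)$ in a small square independent of $l$, the last equation of (2) determines $\varphi$ near $\varphi_2+l\pi$. The resulting map $(x,\bar y)\mapsto(\bar x,y)$ tends to zero in $C^1$ as $l\to\infty$. By the contraction principle and the graph transform, this branch of $R$ has a saddle fixed point $O$. Its local unstable and stable manifolds are graphs $x=h^u(y)$ and $y=h^s(x)$ across the square, and they tend to the axes as $l\to\infty$. By Proposition 8(iii),

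$$\det DR(O)=y(O)^{\delta-1}\big(J(\varphi_2)+o(1)\big).\tag{10}$$

Suppose $\delta>1$ and fix a large $l$, so that $|\det DR(O)|<1$. The saddle and its graphs continue smoothly for $\mu$ near $\mu_0$. Lemma 13 gives generically unfolding quadratic homoclinic tangencies of $O$ at parameters arbitrarily close to $\mu_0$. For large $l$ and $k$, the whole orbit of tangency is near the origin of $\Sigma$, so its trajectory lies within distance $\rho$ of the cycle.

By the classical theorem, the parameters with a wild set within distance $\rho$ of the cycle contain an open dense set. The same holds for those with a sink. Intersecting over $\rho=1/n$ gives the residual set. The case $\delta<1$ follows by reversing time.

For assertion 3, construct a cycle as in Corollary 4 with $\delta=1$, $C_w\neq2E_w$ and $\Delta>0$. Then $|J|$ is not constant. Composing the transition along $[w\to v]$ with $(x,y)\mapsto(tx,y)$, $t>0$, multiplies $J$ by $t$. We may thus arrange that $\min|J|<1<\max|J|$.

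Let $\alpha_v$ vary over a short interval, using (M3). By (10), different choices of $\varphi_2$ give saddles with $|\det DR(O)|<1$ and with $|\det DR(O)|>1$. The argument above gives one residual set with sinks and another with sources, and we take their intersection. ∎

## 6. Example

Consider the following modification of the example in [9], on the unit sphere of $\mathbf C\times\mathbf R^2$:

$$
\begin{cases}
\dot z=z(-x_4+\mu x_4^2+ix_4)+\nu x_3\bar z,\\
\dot x_3=x_3(x_4+\mu x_4^2)-\nu\operatorname{Re}z^2,\\
\dot x_4=|z|^2-x_3^2-\mu x_4(|z|^2+x_3^2).
\end{cases}\tag{11}
$$

The field is tangent to the sphere. For $|\mu|<1$, the equilibria $v=(0,0,1)$ and $w=(0,0,-1)$ have
$$C_v=C_w=1-\mu,\qquad E_v=E_w=1+\mu,\qquad\alpha_v=\alpha_w=1.$$
The half-circle $z=0$, $x_3>0$ is a connection $[v\to w]$. We have $\sigma=-1$, $\gamma=(1-\mu)/(1+\mu)$ and $\delta=\gamma^2$.

**Proposition 14.** *For each small $\nu\ne0$, equation (11) with $\mu$ near $0$ is a smooth family of Bykov cycles with $\Delta>0$ and $\gamma'\ne0$.*

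**Proof:** It suffices to check (P3) and $\Delta>0$ at $\mu=0$. For $\operatorname{Re}s>0$, the integral
$$I(s)=\int_{-\infty}^\infty(\operatorname{sech}t)^s\,dt$$
equals Euler's beta function $\mathrm B(s/2,1/2)$, so it is not zero.

For $\nu=0$ the sphere $x_3=0$ is filled by the connections $x_4=\tanh t$, $z=e^{i\vartheta}(\cosh t)^{-1+i}$. Along them, to first order in $\nu$,
$$\frac d{dt}(x_3\operatorname{sech}t)=-\nu\operatorname{Re}\big(e^{2i\vartheta}(\operatorname{sech}t)^{3-2i}\big).$$
The distance between $W^u(w)$ and $W^s(v)$ at $x_4=0$ is therefore $-\nu\operatorname{Re}\big(e^{2i\vartheta}I(3-2i)\big)+O(\nu^2)$, in $C^1$ as a function of $\vartheta$. It has simple zeros, which gives (P3).

On $[v\to w]$ we have $x_4=-\tanh t$ and $x_3=\operatorname{sech}t$. With $z=(\cosh t)^{1-i}\tilde z$, the normal variational equation is $\dot{\tilde z}=\nu(\operatorname{sech}t)^{1-2i}\,\bar{\tilde z}$. Its transition from $-\infty$ to $+\infty$ is
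$$\tilde z\mapsto\tilde z+\nu I(1-2i)\bar{\tilde z}+O(\nu^2).$$
Hence $a=1+|\nu I(1-2i)|+O(\nu^2)>1$, and $\Delta=2\ln a>0$ at $\mu=0$. ∎

Thus (11) has heteroclinic tangencies for a dense set of small $\mu$, and sinks accumulating on the cycle for a residual set of small $\mu<0$. The cycle has a hyperbolic neighbourhood for all small $\mu$ outside a set of dimension zero.

In the original example of [9], the normal variational equation along $[v\to w]$ is complex linear, so $a=1$, while $\gamma\ne1$. Hence $\Delta<0$, and each of its Bykov cycles has a hyperbolic neighbourhood.

## 7. The threshold in earlier work

The inequality $\Delta>0$ says that two families of logarithmic spirals, one of them distorted by the linear part of (1), have quadratic tangencies. For different chirality, this is the geometric condition behind Bykov's inequality $G<0$ (see [4] and [9, §7]) and behind the set $\mathcal B$ of [9]. We claim no novelty for that idea. The formula printed in [9] differs from ours; in particular, the derivative computed there has an extra factor $2$ in its mixed term.

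For the same chirality, the absence of tangencies near the cycle described in [9, 10] holds when the transition along $[v\to w]$ is close enough to conformal that $\Delta<0$. Theorem 1 shows that it fails beyond this range.

We have not treated dimensions above three. Theorem 2 gives no information on $\mathcal E$ for families with constant $\gamma$, such as reversible ones.
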